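\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib,showkeys]{revtex4}

\begin{document}

\title{Nonlinear stability in the Einstein-aether-axion theory: \\ What survives of the stiff regulation after a perturbation?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the exact cosmological solution of Balakin and Shakirzyanov, in which the dynamic aether holds the axion field at a moving minimum of its potential. For a positive cosmological constant, and under explicit conditions on the couplings, we prove that this solution is stable against all small perturbations on the three-torus, with no symmetry assumption and no linearization. The perturbed spacetimes are future geodesically complete, and the axion tends uniformly to the minimum prescribed by the aether. The relaxation differs from the one predicted by linear theory. Along each aether world line either it is exponential, or $H-H_\infty\sim 1/(6t)$ and $a\propto t^{1/6}e^{H_\infty t}$. In the second regime the axion equation of state tends to $(m_{\rm A}^2-9H_\infty^2)/(m_{\rm A}^2+9H_\infty^2)$ instead of the stiff value $1$. This regime occurs for every nontrivial small perturbation of the Friedmann type and for an open set of data without symmetry.
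\end{abstract}

\keywords{Einstein-aether theory, axion, nonlinear stability, de Sitter expansion}
\maketitle

\section{Introduction}

The Einstein-aether theory adds to the metric a unit timelike vector field $U^m$ \cite{JM}, which carries waves of spin two, one and zero \cite{Waves}. Donnelly and Jacobson let the potential of a scalar field depend on the expansion of this aether \cite{DJ}, and Balakin introduced the pseudoscalar version of the theory \cite{A1}. Balakin and Shakirzyanov then proposed an axion potential whose minima $\pm\Phi_*$ are guided by the scalar $\Omega^2=\nabla_mU_n\nabla^mU^n$ \cite{BS}. They found an exact Friedmann solution with $\phi=\Phi_*$ and a stiff axion equation of state. From a linear analysis of homogeneous isotropic perturbations they concluded that the Hubble function and the scale factor return exponentially to their unperturbed form. Inhomogeneous perturbations were left open. The same solution was later obtained for a periodic potential \cite{BS2}.

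Earlier work relevant to the stability of this solution falls into three groups.

The first group concerns scalar fields coupled to the aether expansion. It treats homogeneous models as dynamical systems \cite{SAC}, or inhomogeneous perturbations at linear order \cite{DJ,SB}.

The second group concerns the Cauchy problem. Sarbach, Barausse and Preciado-L\'opez cast the vacuum Einstein-aether equations into a strongly hyperbolic form, using a frame aligned with the aether \cite{SBP}. Their result is local in time, and their Lagrangian is quadratic in $\nabla U$.

The third group consists of nonlinear stability theorems for accelerated expansion in general relativity, starting with those of Friedrich \cite{Fr} and Ringstr\"om \cite{Ri}.

None of these results applies to the model of \cite{BS}, for two reasons. Its Lagrangian is nonlinear in $\nabla U$, so the characteristics depend on the state and are anisotropic. In addition, its guiding function has a branch point exactly at the de Sitter state to which the solution tends.

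In this paper we overcome both difficulties and prove the nonlinear stability of the solution without symmetry. We also determine the late-time behavior along every aether world line. The regulation of the axion by the aether is stable, but the stiff equation of state and the exponential relaxation are not.

Several tools are borrowed. The frame aligned with the aether is that of \cite{SBP}. Tetrad equations of the Maxwell type, and the addition of constraints to them, appear in \cite{BB,Ol}. The separation of gauge, constraint-violating and physical characteristics follows Kov\'acs and Reall \cite{KR}. The interpolation against a growing high-order norm was used by Rodnianski and Speck near big bang singularities \cite{RS}. The argument that separates fast from slow decay is of the type used by Merle and Zaag \cite{MZ}.

The paper is organized as follows. In Section II we write the field equations as a first-order evolution system. In Section III we state the theorem and prove it. Section IV contains the discussion.

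\section{Formalism of the Einstein-aether-axion theory in the aether frame}

\subsection{The action functional}

\subsubsection{The guiding function and its branch point}

In the conventions of \cite{BS}, with signature $(+,-,-,-)$ and $U_mU^m=1$, the action is
\begin{gather}
S=\int d^4x\sqrt{-g}\left\{\frac{R+2\Lambda+{\cal K}}{2\kappa}+\frac{\Psi_0^2}{2}\left[V-\nabla_m\phi\nabla^m\phi\right]\right\},\qquad V=\frac{\gamma}{2}\left[\phi^2-\Phi_*^2(\Omega^2)\right]^2, \label{S}\\
{\cal K}=C_1\Omega^2+C_2(\nabla_mU^m)^2+C_3\nabla_mU_n\nabla^nU^m+C_4U^mU^l\nabla_mU_n\nabla_lU^n .\nonumber
\end{gather}
We write $C_{13}=C_1+C_3$, $C_{14}=C_1+C_4$, $C_{123}=C_{13}+C_2$ and
$$
\Gamma=1+\tfrac12(C_{13}+3C_2),\qquad H_\infty^2=\frac{\Lambda}{3\Gamma},\qquad \beta^2=\frac{3}{2\Gamma},\qquad \varphi=\sqrt\kappa\,\Psi_0\phi,\qquad \chi=\sqrt\kappa\,\Psi_0\Phi_* .
$$
The guiding function reconstructed in \cite{BS} is $\chi=\chi_\infty\mp\beta^{-1}{\rm arccosh}\sqrt{\Omega^2/3H_\infty^2}$. Its two signs are the two halves of one smooth curve,
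\begin{equation}
\Omega^2=\Upsilon(\chi)\equiv 3H_\infty^2\cosh^2\beta(\chi-\chi_\infty). \label{guide}
\end{equation}
We take this curve as the definition of the model. Thus $\chi$ is an auxiliary field, and (\ref{guide}) is imposed by a multiplier $\mu$. Wherever $\chi\ne\chi_\infty$, both auxiliary fields can be eliminated, which returns (\ref{S}) with one of the two signs.

About the potential ${\cal V}=\frac12\kappa\Psi_0^2V$ we use only that
\begin{equation}
{\cal V}=\tfrac12{\cal M}(\varphi,\chi)(\varphi-\chi)^2,\qquad m^2\equiv{\cal M}(\chi,\chi)\ge0,\qquad m_{\rm A}^2\equiv{\cal M}(\chi_\infty,\chi_\infty)>0, \label{pot}
\end{equation}
with ${\cal M}$ smooth. For (\ref{S}) one has $m^2=2\gamma\Phi_*^2$, so (\ref{pot}) means that $\gamma>0$ and $\Phi_\infty\neq0$.

\subsubsection{The Lagrangian in terms of a coframe}

Let $e_a$ be an orthonormal frame with $e_0=U$, and let $\theta^a$ be its dual. The indices $a,\dots,f$ run from $0$ to $3$. The indices $i,j,k$ run from $1$ to $3$ and are contracted with $\delta_{ij}$. Put $d\theta^a=\frac12F^a{}_{bc}\theta^b\wedge\theta^c$, $q_a=e_a\varphi$, $q^a=(q_0,-q_i)$, and
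\begin{gather*}
F^a{}_{0i}=E^a_i,\qquad F^a{}_{ij}=\epsilon_{ijk}B^a_k,\qquad \alpha_i=E^0_i,\qquad \varpi_i=B^0_i,\\
N_{ij}=B^i_j,\qquad n_i=\epsilon_{ijk}N_{jk},\qquad K_{ij}=\tfrac12(E^i_j+E^j_i)=\sigma_{ij}+H\delta_{ij}.
\end{gather*}
Here $3H$ is the expansion of the aether and $\sigma$ is its trace-free shear. Up to constant factors, $\alpha$ and $\varpi$ are its acceleration and vorticity. In these terms $\Omega^2=3H^2+|\sigma|^2+\frac12|\varpi|^2-|\alpha|^2$.

Up to a divergence, $-R$ equals the teleparallel expression $\frac14F_{abc}F^{abc}+\frac12F_{abc}F^{bac}-F^a{}_{ab}F_c{}^{cb}$. Therefore $-\kappa S=\int d^4x\sqrt{-g}\,L$, where
\begin{align}
L={}&\tfrac12(1-C_{13})|\sigma|^2-3\Gamma H^2+\tfrac12C_{14}|\alpha|^2+\tfrac14(1-C_1+C_3)|\varpi|^2-\tfrac12\epsilon_{ijk}E^i_j\varpi_k-\alpha\cdot n\nonumber\\
&-\tfrac12N_{ij}N_{ji}+\tfrac14({\rm tr}N)^2-\Lambda+\tfrac12q^aq_a-{\cal V}-\tfrac12\mu\left[\Omega^2-\Upsilon(\chi)\right]. \label{L}
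\end{align}
Varying the coframe is equivalent to varying the metric and the unit vector field. After the variation we set $E^i_j=K_{ij}$, which is achieved by rotating the triad along the aether world lines.

\subsection{Master equations}

\subsubsection{Constitutive relations}

The momenta $D_{ai}=\partial L/\partial E^a_i$ and $G_{ai}=-\partial L/\partial B^a_i$ are
\begin{equation}
\begin{aligned}
D_{ij}&=\pi_{ij}-\tfrac12\epsilon_{ijk}\varpi_k, & D_{0i}&=P_i-n_i,\\
G_{ij}&=\epsilon_{ijk}\alpha_k+N_{ji}-\tfrac12\delta_{ij}{\rm tr}N,\qquad & G_{0i}&=-\tfrac12(1-C_1+C_3-\mu)\varpi_i .
\end{aligned}\label{DG}
\end{equation}
The symmetric matrix $\pi$, whose trace-free part is $\hat\pi$, the vector $P$ and the auxiliary fields satisfy
\begin{equation}
\hat\pi=(1-C_{13}-\mu)\sigma,\quad {\rm tr}\,\pi=-3(2\Gamma+\mu)H,\quad P=(C_{14}+\mu)\alpha,\quad \Omega^2=\Upsilon,\quad 2{\cal V}_\chi=\mu\Upsilon' . \label{const}
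\end{equation}

Call a state \emph{basic} if $\sigma=\alpha=\varpi=\mu=0$, $\varphi=\chi$ and $H=\sqrt{\Upsilon/3}$. At such a state the Jacobian of $\left((2\Gamma+\mu)H,\ \Omega^2-\Upsilon,\ 2{\cal V}_\chi-\mu\Upsilon'\right)$ with respect to $(H,\mu,\chi)$ is $-2\Gamma\Upsilon'^2-12H^2m^2$. For $\Gamma>0$ it does not vanish, even at the branch point. Let $C_{13}\ne1$ and $C_{14}\ne0$. Then, near a compact arc of basic states, (\ref{const}) determines $(K,\alpha,\mu,\chi)$ as smooth functions of $(\pi,P,\varpi,\varphi)$. This choice of variables removes the singularity of the guiding function.

Linearizing (\ref{const}) about a basic state at fixed $\varphi$, we find
\begin{equation}
\delta H=-\frac{{\rm tr}\,\delta\pi}{6\Gamma_*},\qquad \Gamma_*=\Gamma\left[1+\frac{m^2}{9(H^2-H_\infty^2)}\right], \label{Gstar}
\end{equation}
with $1/\Gamma_*=0$ at the branch point.

\subsubsection{Equations for the gravitational, vector and axion fields}

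Put ${\cal D}_b=e_b+F^a{}_{ba}$. For an antisymmetric array $\Xi^{bc}$ define $({\rm Div}\,\Xi)^c={\cal D}_b\Xi^{bc}-\frac12F^c{}_{bd}\Xi^{bd}$. If $\Xi^{0i}={\sf d}_i$ and $\Xi^{ij}=\epsilon_{ijk}{\sf h}_k$, this reads
\begin{equation}
\begin{aligned}
({\rm Div}\,\Xi)^0&=-{\rm div}\,{\sf d}-n\cdot{\sf d}-\varpi\cdot{\sf h},\\
({\rm Div}\,\Xi)^i&=\left[e_0{\sf d}-{\rm curl}\,{\sf h}+3H{\sf d}-K{\sf d}+\alpha\times{\sf h}-{\sf h}_jB^j\right]_i ,
\end{aligned}\label{Div}
\end{equation}
where div and curl are formed with the derivatives $e_i$. Let $\Pi_a$ be the array with $({\sf d},{\sf h})=(D_a,-G_a)$, and let $\tilde F^a$ be the array with $({\sf d},{\sf h})=(B^a,E^a)$. The Euler--Lagrange equations of (\ref{L}) are
\begin{equation}
{\cal E}_a{}^c\equiv({\rm Div}\,\Pi_a)^c+\Sigma_a{}^c=0,\qquad \Sigma_a{}^c=\Pi_b{}^{cd}F^b{}_{ad}+q^cq_a-L\delta^c_a,\qquad {\cal E}_\varphi\equiv{\cal D}_bq^b+{\cal V}_\varphi=0 . \label{E}
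\end{equation}

From now on $F$ and $q$ are independent unknowns. Their relation to the frame is expressed by the vanishing of $e_a\varphi-q_a$ and of the quantity ${\cal T}$ defined by $[e_b,e_c]=-(F^a{}_{bc}+{\cal T}^a{}_{bc})e_a$. The integrability conditions are the vanishing of
\begin{equation}
{\cal J}^a{}_{bcd}=\sum_{{\rm cyc}(bcd)}\left(e_bF^a{}_{cd}+F^a{}_{fd}F^f{}_{bc}\right),\qquad {\cal I}_{bc}=e_bq_c-e_cq_b+q_aF^a{}_{bc}. \label{J}
\end{equation}
The dual components ${\cal J}^{a0}=-{\cal J}^a{}_{123}$ and ${\cal J}^{ai}=\frac12\epsilon_{ijk}{\cal J}^a{}_{0jk}$ are equal to $({\rm Div}\,\tilde F^a)^c$. So the principal part of ${\cal E}={\cal J}=0$ consists of four copies of Maxwell's equations in a medium.

\subsubsection{Compatibility conditions}

The product rule gives two identities, the second one under the assumption $q_a=e_a\varphi$:
\begin{align}
{\cal D}_c({\rm Div}\,\Xi)^c&=\tfrac12{\cal T}^a{}_{bc}\,e_a\Xi^{bc}-\tfrac12\Xi^{bc}{\cal J}^a{}_{abc},\label{id1}\\
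{\cal D}_c\Sigma_a{}^c&=F^b{}_{ad}{\cal E}_b{}^d-\tfrac12\Pi_b{}^{cd}{\cal J}^b{}_{acd}+q_a{\cal E}_\varphi+q^c{\cal I}_{ca}.\label{id2}
\end{align}
To obtain (\ref{id2}), use $e_aL=\frac12\Pi_b{}^{cd}e_aF^b{}_{cd}+q^ce_aq_c-{\cal V}_\varphi q_a$ and eliminate ${\cal D}_c\Pi_b{}^{cd}$ by the definition of ${\cal E}$. The terms left over combine into (\ref{J}).

A third identity is
\begin{equation}
\epsilon_{kij}{\cal E}_i{}^j={\cal J}^{k0}-{\cal J}^{0k}. \label{id3}
\end{equation}
Indeed, the left side vanishes for every true coframe, because the action is invariant under rotations of the triad. By the Poincar\'e lemma, any values of $F$ and $e_aF$ at a point with ${\cal J}=0$ come from a true coframe. The left side is affine in $e_aF$, so it is a linear combination of the ${\cal J}$. By (\ref{DG}) its derivative terms are $-e_0\varpi_k+({\rm curl}\,\alpha)_k-{\rm div}B^k$, and this fixes the coefficients.

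\subsubsection{The evolution system}

The quantities $X_a={\cal E}_a{}^0$ and $Y_a={\cal J}^{a0}$ contain no derivative $e_0$. We fix a constant $c_*>0$ and impose
\begin{equation}
{\cal E}_0{}^i=c_*^2X_i,\qquad {\cal E}_i{}^j=X_0\delta_{ij}+\epsilon_{ijk}Y_k,\qquad {\cal J}^{0i}=-Y_i,\qquad {\cal J}^{ij}=-c_*^2(Y_0\delta_{ij}+\epsilon_{ijk}X_k). \label{ev}
\end{equation}
By (\ref{id3}), the antisymmetric part of the second equation follows from the third. Hence (\ref{ev}) consists of $21$ equations, which determine $e_0v$ for the $21$ unknowns $v=(\pi,P,\varpi,N)$. When derivatives of the constitutive functions are expanded, we replace $e_i\varphi$ by $q_i$. For the axion we impose $e_0\varphi=q_0$, ${\cal E}_\varphi=0$ and ${\cal I}_{0i}=0$.

In derivations we use units with $H_\infty=1$. We choose coordinates $(t,x^r)$, $x\in\mathbb T^3$, comoving with the aether:
$$
e_0=\partial_t,\qquad e_i=w_i\partial_t+e^{-t/2}\ell\,\hat e_i^r\partial_r .
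$$
The conditions ${\cal T}^a{}_{0i}=0$ hold if
\begin{equation}
\dot w=-\alpha-Kw,\qquad \dot\ell=(\tfrac12-H)\ell,\qquad \partial_t\hat e_i^r=-\sigma_{ij}\hat e_j^r . \label{frame}
\end{equation}
The local scale factor $a=e^{t/2}/\ell$ satisfies $\dot a=Ha$. For small $w$ we can solve for the time derivatives. The collection ${\bf u}=(v,q,\varphi,w,\ell,\hat e)$ then obeys
\begin{equation}
\partial_t{\bf u}+e^{-t/2}A^r({\bf u})\partial_r{\bf u}=f({\bf u}), \label{sys}
\end{equation}
with smooth $A^r$ and $f$.

\emph{Initial data} are values of ${\bf u}$ at $t=t_0$ that satisfy the constraints $X_a=Y_a={\cal T}^a{}_{ij}=e_i\varphi-q_i=0$, with time derivatives taken from (\ref{sys}). Our gauge conditions are ordinary differential equations along the aether world lines, so they do not restrict the solutions.

\subsubsection{Propagation of the constraints}

We check that a solution of (\ref{sys}) with such data solves all the field equations. First,
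$$
\partial_t(e_i\varphi-q_i)=-K_{ij}(e_j\varphi-q_j),
$$
so $q_i=e_i\varphi$ and ${\cal I}_{ij}=-q_a{\cal T}^a{}_{ij}$. Next, the Jacobi identity of the frame gives $\partial_t{\cal T}^a{}_{ij}=-{\cal J}^a{}_{0ij}+O({\cal T})$. Finally, we insert (\ref{ev}) into (\ref{id1}) and (\ref{id2}). Up to terms linear in the undifferentiated $X,Y,{\cal T}$, the result is
\begin{equation}
\begin{aligned}
e_0X_0+c_*^2\,{\rm div}X&=0, & e_0X_i+e_iX_0+({\rm curl}\,Y)_i&=0,\\
e_0Y_0-{\rm div}\,Y&=0,\qquad & e_0Y_i-c_*^2\left[e_iY_0+({\rm curl}\,X)_i\right]&=0 .
\end{aligned}\label{sub}
\end{equation}
For small $w$ this system is symmetric hyperbolic, with the weight $X_0^2+c_*^2X_iX_i+c_*^2Y_0^2+Y_iY_i$. At $w=0$ its characteristic speeds are $\pm c_*$. By uniqueness, $X$, $Y$ and ${\cal T}$ vanish for all times.

\section{The application: Perturbations of the regulated cosmological model}

\subsection{The exact solution and the stability theorem}

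The solution of \cite{BS} is
\begin{equation}
H=H_\infty\coth\tau,\qquad a=a_*\sinh^{1/3}\tau,\qquad \varphi=\chi=\chi_\infty\pm\beta^{-1}\ln\tanh\frac{\tau}{2},\qquad \tau=3H_\infty(t-t_*), \label{exact}
\end{equation}
for $t\ge t_0>t_*$. It consists of basic states with $N=w=q_i=0$ and $\hat e^r_i=\delta^r_i$. It tends to a zero ${\bf u}_\infty$ of $f$, at which $\ell=0$, and ${\bf u}-{\bf u}_\infty=O(e^{-t/2})$.

We assume (\ref{pot}), $\Lambda>0$, $\Gamma>0$ and
\begin{equation}
C_{13}<1,\qquad 0<C_{14}<2,\qquad 2C_1-C_1^2+C_3^2>0,\qquad \Gamma_*>1-C_{13}\ \text{ along (\ref{exact})}. \label{hyp}
\end{equation}
Since $\Gamma-(1-C_{13})=\frac32C_{123}$, the last condition is automatic when $C_{123}>0$. For any sign of $C_{123}$ it holds if $t_0$ is large enough.

As in \cite{BS}, the axion energy density and pressure are read off from the stress-energy tensor of the axion:
$$
\kappa W_{\rm (A)}=\tfrac12q_0^2+\tfrac12q_iq_i+{\cal V},\qquad \kappa{\cal P}_{\rm (A)}=\tfrac12q_0^2-\tfrac16q_iq_i-{\cal V}.
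$$

\medskip\noindent
{\bf Theorem.} {\it Under these assumptions there are an integer $s$ and a number $\epsilon>0$ with the following property. Let initial data on $\mathbb T^3$ be $\epsilon$-close to those of (\ref{exact}) in the Sobolev space ${\sf H}^s$.

(i) The solution exists for all $t\ge t_0$ and is future causally geodesically complete. The shear, vorticity and acceleration of the aether decay exponentially, and the frame components of the curvature tend to their de Sitter values. Uniformly in $x$,
\begin{equation}
\phi-\Phi_\infty=O(t^{-1/2}),\qquad H-H_\infty=O(t^{-1}),\qquad \phi-\Phi_*=O(t^{-3/2}). \label{unif}
\end{equation}

(ii) Every aether world line is either fast or slow. On a fast line the quantities (\ref{unif}) decay exponentially, and $ae^{-H_\infty t}$ has a positive limit. On a slow line
\begin{gather}
\phi-\Phi_\infty\sim\pm\frac13\sqrt{\frac{2\Gamma}{\kappa\Psi_0^2H_\infty t}},\qquad H-H_\infty\sim\frac1{6t},\qquad a\sim a_\infty(x)\,t^{1/6}e^{H_\infty t}, \label{slow1}\\
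\frac{\phi-\Phi_*}{\phi-\Phi_\infty}\sim\frac{3H_\infty}{2m_{\rm A}^2t},\qquad \kappa W_{\rm (A)}\sim\frac{\Gamma}{36H_\infty t^3}\left(1+\frac{9H_\infty^2}{m_{\rm A}^2}\right),\qquad \frac{{\cal P}_{\rm (A)}}{W_{\rm (A)}}\to\frac{m_{\rm A}^2-9H_\infty^2}{m_{\rm A}^2+9H_\infty^2}. \label{slow2}
\end{gather}

(iii) A Friedmann solution in this class is fast only if it has the form (\ref{exact}). Every neighborhood of the data of (\ref{exact}) contains an open set of data, including inhomogeneous ones, for which all world lines are slow and $\Phi_*$ never equals $\Phi_\infty$.}

\medskip
The solutions in the last statement stay on one branch of (\ref{guide}). They therefore solve the equations of \cite{BS} with the original single-valued guiding function.

The constraints do have inhomogeneous solutions. Take $w=\varpi=N=q_i=0$ and constant $\ell,\hat e,\varphi,{\rm tr}\,\pi$. Let $P$ be any small vector field, and let $\hat\pi$ be small with $e_j\hat\pi_{ij}=0$. By (\ref{Div}) and (\ref{E}), the only remaining constraint is $X_0=0$. It determines $q_0^2$ pointwise, and can be solved because $q_0\ne0$ in (\ref{exact}).

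\subsection{Hyperbolicity of the evolution system}

We show that (\ref{sys}) has a smooth symmetrizer in a neighborhood ${\cal O}$ of the closure of the orbit (\ref{exact}). By this we mean a positive definite matrix ${\sf S}({\bf u},k)$, smooth and homogeneous of degree zero in $k\ne0$, such that ${\sf S}A^rk_r$ is symmetric.

The symbol $A^rk_r$ is block diagonal. It vanishes on $(\varphi,w,\ell,\hat e)$. The block of $q$ is that of the wave equation and is symmetric hyperbolic. The block of $v$ has the form $\ell M({\bf u},\xi)$ with $\xi_i=\hat e_i^rk_r$. It suffices to symmetrize $M$ for $|\xi|=1$.

\subsubsection{Three properties of the symbol}

Freeze the coefficients and keep only the principal part of (\ref{ev}). Consider plane waves $\delta v$ with time dependence $e^{-iMt}$ and spatial dependence $e^{ik\cdot x}$. The constraints $(X,Y)$ of such a wave are $i{\sf C}\,\delta v$, where ${\sf C}({\bf u},\xi)$ is a smooth $8\times21$ matrix.

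First, the constraints obey (\ref{sub}). Hence ${\sf C}M={\sf B}{\sf C}$, where ${\sf B}$ is the symbol of (\ref{sub}). It has a smooth symmetrizer ${\sf S}_{\sf B}$, and its eigenvalues are close to $\pm c_*$.

Second, for every state the three-dimensional space
\begin{equation}
{\cal G}=\left\{\delta\pi=\delta P=\delta\varpi=0,\quad \delta N_{ij}=\xi_i\vartheta_j-\delta_{ij}\,\xi\cdot\vartheta\right\},\qquad \vartheta\in\mathbb R^3, \label{gauge}
\end{equation}
lies in $\ker M\cap\ker{\sf C}$. Indeed, (\ref{DG}) gives $\delta E^a=\delta G_0=0$, $\delta G_{ij}=\vartheta_i\xi_j$ and $\delta D_0=-\xi\times\vartheta$, which solve the static Maxwell equations. These modes are time-independent rotations of the triad.

Third, waves in $\ker{\sf C}$ satisfy all the Maxwell equations. The function ${\cal H}=E^a\cdot D_a-L$ obeys $d{\cal H}=E^a\cdot dD_a+G_a\cdot dB^a$ at fixed $\varphi$ and $q$. By the symmetry of its Hessian, Poynting's theorem holds:
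$$
e_0Q={\rm div}(\delta E^a\times\delta G_a),\qquad Q=\tfrac12\left(\delta E^a\cdot\delta D_a+\delta G_a\cdot\delta B^a\right).
$$
So the spatial average of $Q_w=Q-w\cdot(\delta E^a\times\delta G_a)$ is conserved. This means that $M$ is symmetric with respect to $Q_w$ on $\ker{\sf C}$.

\subsubsection{The energy and the velocities of short waves}

Consider a basic state with $w=0$, take $\xi=(0,0,1)$, and omit the symbol $\delta$. By (\ref{DG})--(\ref{Gstar}),
$$
2Q=\frac{|\hat\pi|^2}{1-C_{13}}-\frac{({\rm tr}\,\pi)^2}{6\Gamma_*}+\frac{|P|^2}{C_{14}}-\frac{1-C_1+C_3}{2}|\varpi|^2+N_{ij}N_{ji}-\frac12({\rm tr}N)^2 .
$$
The equations ${\sf C}v=0$ are the eight independent conditions
$$
\pi_{i3}=\tfrac12\epsilon_{i3k}\varpi_k,\qquad P_3=N_{12}-N_{21},\qquad \varpi_3=0,\qquad N_{i3}=0 .
$$
Let ${\rm T}$ denote the symmetric trace-free part of the transverse $2\times2$ block, and let $\perp$ denote the transverse part of a vector. On $\ker{\sf C}$ we have
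$$
|\hat\pi|^2=|\pi^{\rm T}|^2+\tfrac16({\rm tr}\,\pi)^2+\tfrac12|\varpi_\perp|^2,\qquad N_{ij}N_{ji}-\tfrac12({\rm tr}N)^2=|N^{\rm T}|^2-\tfrac12P_3^2 .
$$
Therefore
\begin{gather}
2Q=\frac{|\pi^{\rm T}|^2}{1-C_{13}}+|N^{\rm T}|^2+\frac{|P_\perp|^2}{C_{14}}+\frac{b_1}{2}|\varpi_\perp|^2+\frac{b_0}{6}({\rm tr}\,\pi)^2+\frac{2-C_{14}}{2C_{14}}P_3^2, \label{Q}\\
b_1=\frac{2C_1-C_1^2+C_3^2}{1-C_{13}},\qquad b_0=\frac1{1-C_{13}}-\frac1{\Gamma_*}.\nonumber
\end{gather}
The ten variables in (\ref{Q}) are coordinates on $\ker{\sf C}/{\cal G}$. By (\ref{hyp}), $Q$ is positive definite on this quotient. The Maxwell equations for these variables are
\begin{align*}
\dot\pi^{\rm T}&=-{\rm curl}\,N^{\rm T}, & \dot\varpi_\perp&=\frac{{\rm curl}\,P_\perp}{C_{14}}, & {\rm tr}\,\dot\pi&=\frac{2-C_{14}}{C_{14}}\,e_3P_3,\\
\dot N^{\rm T}&=\frac{{\rm curl}\,\pi^{\rm T}}{1-C_{13}}, & \dot P_\perp&=-\frac{b_1}{2}\,{\rm curl}\,\varpi_\perp, & \dot P_3&=\frac{b_0}{3}\,e_3\,{\rm tr}\,\pi .
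\end{align*}
So the eigenvalues of $M$ on the quotient are $\pm S_{(2)}$, $\pm S_{(1)}$ and $\pm S_{(0)}$, where
\begin{equation}
S_{(2)}^2=\frac1{1-C_{13}},\qquad S_{(1)}^2=\frac{b_1}{2C_{14}},\qquad S_{(0)}^2=\frac{2-C_{14}}{3C_{14}}\left(\frac1{1-C_{13}}-\frac1{\Gamma_*}\right). \label{speeds}
\end{equation}
For $\Gamma_*=\Gamma$ these are the known Einstein-aether velocities \cite{Waves}. Under (\ref{hyp}) they are positive and finite on the whole closed orbit, including the branch point. We fix $c_*$ larger than all of them.

\subsubsection{Construction of the symmetrizer}

On the closed orbit the spectrum of $M$ splits into three separated groups: zero with multiplicity $3$, the velocities (\ref{speeds}) with total multiplicity $10$, and $\pm c_*$ with total multiplicity $8$. By compactness the groups stay separated in a neighborhood ${\cal O}$, although eigenvalues may split inside a group. Their spectral projectors ${\sf P}_0$, ${\sf P}_1$, ${\sf P}_2$ are real and smooth.

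By (\ref{gauge}), the range of ${\sf P}_0$ is ${\cal G}$, so $M{\sf P}_0=0$. The spectrum of ${\sf B}$ is disjoint from the first two groups, so ${\sf C}({\sf P}_0+{\sf P}_1)=0$. The matrix ${\sf C}$ has rank $8$, so it is injective on the range of ${\sf P}_2$. After shrinking ${\cal O}$, the form $Q_w$ is positive on the range of ${\sf P}_1$ by continuity. Hence
$$
|{\sf P}_0v|^2+Q_w({\sf P}_1v)+{\sf S}_{\sf B}({\sf C}{\sf P}_2v)
$$
is a smooth positive definite quadratic form for which $M$ is symmetric. It does not involve $\ell$, so it also serves at $\ell=0$.

\subsection{Global existence}

We use two standard results on systems with a symmetrizer; see Theorem 1.4 of \cite{Met1}, Chapter 7 of \cite{Met2} and Chapter 5 of \cite{Tay}.

(F1) Let ${\cal L}=\partial_t+A^r(t,x)\partial_r$ have bounded Lipschitz coefficients on $[0,1]\times\mathbb R^3$. Let it have a symmetrizer whose derivatives in $k$, of every order, are bounded and Lipschitz in $(t,x)$ for $|k|=1$. Then
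$$
\|\psi(t)\|_{L^2}\le C_0\Big(\|\psi(0)\|_{L^2}+\int_0^t\|{\cal L}\psi\|_{L^2}\,dt'\Big),
$$
where $C_0\geq1$ depends only on these bounds and on the lower bound of the symmetrizer.

(F2) For $s>5/2$, data in ${\sf H}^s(\mathbb T^3)$ with values in ${\cal O}$ determine a unique local solution of (\ref{sys}). It continues as long as its ${\sf H}^s$ norm is bounded and its values stay in a compact part of ${\cal O}$. On a compact time interval, data close to those of a smooth solution give a solution close to it in ${\sf H}^s$.

The estimate (F1) holds with the same $C_0$ on a torus of any size. To see this, multiply a periodic function by a cutoff of radius $R$, divide the estimate by $R^{3/2}$, and let $R\to\infty$.

\subsubsection{The bootstrap assumptions}

Put ${\cal N}(t)=\|{\bf u}-{\bf u}_\infty\|_{{\sf H}^s}$. We choose constants $\varkappa$, $s$, $\delta$, $T$, $\epsilon$, in this order. For large $T$ and small $\epsilon$, (F2) gives a solution on $[t_0,T]$ with ${\cal N}(T)\le e^{-T/4}$. Suppose that on an interval $[T,T']$
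\begin{equation}
|{\bf u}-{\bf u}_\infty|\le\delta,\qquad {\cal N}(t)\le e^{\varkappa(t-T)}. \label{boot}
\end{equation}
Take $s\ge\max(4,12\varkappa)$. The Sobolev inequality and interpolation between $L^2$ and ${\sf H}^s$ give $|\partial_x{\bf u}|\le C_s{\cal N}^{3/s}\le C_se^{(t-T)/4}$. For large $T$ it follows that
\begin{equation}
e^{-t/2}|\partial_x{\bf u}|\le e^{-t/4}. \label{grad}
\end{equation}
We now improve both inequalities in (\ref{boot}). All implied constants are independent of $T$, $T'$ and $x$.

\subsubsection{The estimate of high derivatives}

Let ${\cal L}$ be the operator on the left of (\ref{sys}). On an interval $[t_1,t_1+1]$ use the coordinates $e^{t_1/2}x$. By (\ref{sys}) and (\ref{grad}), the coefficients and the symmetrizer then have Lipschitz bounds independent of $t_1$ and $s$. So (F1) holds with a constant $C_0$ independent of $t_1$ and $s$.

For $|I|\le s$ put $\psi_I=\partial^I({\bf u}-{\bf u}_\infty)$. Then ${\cal L}\psi_I=f'({\bf u}_\infty)\psi_I+r_I$. The remainder $r_I$ consists of a commutator with $A^r$ and of derivatives of the part of $f$ that vanishes to second order at ${\bf u}_\infty$. Moser's inequalities give
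$$
\Big(\sum_I\|r_I\|^2_{L^2}\Big)^{1/2}\le C_s\left(\delta+e^{-t/2}\sup|\partial_x{\bf u}|\right){\cal N}\le{\cal N}
$$
for small $\delta$ and large $T$. We define $\varkappa=\ln C_0+C_0(1+\|f'({\bf u}_\infty)\|)$, which does not depend on $s$. Gronwall's inequality on successive unit intervals yields
$$
{\cal N}(t)\le e^{\varkappa(t-T+1)}{\cal N}(T)\le\tfrac12e^{\varkappa(t-T)}
$$
for large $T$.

\subsubsection{Decay of the anisotropic variables}

Let $y=(\hat\pi,P,\varpi,N,q_i,w)$. Write $\simeq$ for equality up to $O(\delta|y|+e^{-t/4})$. By (\ref{sys}) and (\ref{grad}), $|\partial_t{\bf u}|\le C(\delta+e^{-t/4})$, and so $e_i{\bf u}\simeq0$. Since the constraints hold, we may use the unmodified equations ${\cal E}={\cal J}=0$.

From (\ref{Div}), (\ref{frame}) and ${\cal I}_{0i}=0$ we obtain
$$
\dot\varpi\simeq-2\varpi,\qquad \dot N_{ij}\simeq-N_{ij}-\epsilon_{ijk}\alpha_k,\qquad \dot q_i\simeq-q_i,\qquad \dot w\simeq-w-\alpha,\qquad \alpha\simeq P/C_{14}.
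$$
In particular, $\dot n\simeq-n-2\alpha$. By (\ref{DG}) and (\ref{E}), $\Sigma_0{}^i\simeq n_i-2\alpha_i$ and $\Sigma_i{}^j\simeq K_{ik}D_{kj}-L\delta_{ij}$. Thus ${\cal E}_0{}^i=0$ reads $\dot D_0+2D_0\simeq2\alpha-n$, while ${\cal E}_i{}^j=0$ reads $\dot D_{ij}+3HD_{ij}\simeq L\delta_{ij}$. These equations give
$$
\dot P\simeq-2P,\qquad \partial_t\hat\pi\simeq-3\hat\pi .
$$
The linear part of the system for $y$ is triangular, with eigenvalues $-1,-2,-3$. For small $\delta$ we conclude that
\begin{equation}
|y|\le Ce^{-t/4}. \label{y}
\end{equation}

\subsubsection{The key equation for the axion field}

Introduce
$$
z=\beta(\varphi-\chi_\infty),\qquad \eta=\beta(\chi-\chi_\infty),\qquad p=\dot z,\qquad \zeta=z+\tfrac13p,\qquad \rho=\sqrt{\zeta^2+p^2}.
$$
By (\ref{pot}), the last equation in (\ref{const}) becomes
\begin{equation}
z-\eta=-\frac{3\beta^2\mu\sinh\eta\cosh\eta}{m_{\rm A}^2+O(|z|+|\eta|)} . \label{lag}
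\end{equation}
Since $\mu=O(\delta)$, it follows that $\eta=z[1+O(\mu)]$ and ${\cal V}=O(\mu^2\rho^2)$.

By (\ref{grad}) and (\ref{y}), the equations $\Omega^2=\Upsilon$, $X_0=0$ and ${\cal E}_\varphi=0$ take the form
\begin{equation}
H=\cosh\eta,\qquad 3\beta^2\mu H^2=\tfrac12p^2-\tfrac92(H^2-1)+\beta^2{\cal V},\qquad \dot p+3Hp=-\beta{\cal V}_\varphi, \label{three}
\end{equation}
each up to $O(e^{-t/4})$. The second of them gives $\mu=O(\rho^2+e^{-t/4})$. Inserting this back, we find
\begin{equation}
z-\eta=O(\rho^3+e^{-t/4}),\qquad 3\beta^2\mu=\tfrac12(p^2-9z^2)+O(\rho^4+e^{-t/4}). \label{mu}
\end{equation}
By (\ref{pot}), ${\cal V}_\varphi=-{\cal V}_\chi[1+O(z-\eta)]$, and by (\ref{const}), ${\cal V}_\chi=3\beta\mu\sinh\eta\cosh\eta$. We arrive at the key equation
\begin{equation}
\ddot z+3H\dot z=\tfrac12z\left(\dot z^2-9z^2\right)+O(\rho^5+e^{-t/4}). \label{key}
\end{equation}
Since $H-1=O(\rho^2+e^{-t/4})$, it implies
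\begin{equation}
\dot\zeta=-\tfrac32\zeta^3+\tfrac13{\cal R},\qquad \dot p=-3p-\tfrac92\zeta^3+{\cal R},\qquad {\cal R}=O(|p|\rho^2+\rho^5+e^{-t/4}). \label{plane}
\end{equation}
Hence $\rho\dot\rho=-\frac32\zeta^4-3p^2+O(|p|\rho^3+\rho^6+\rho e^{-t/4})$. We use $2|p|\rho^3\le\rho(p^2+\rho^4)$ and $\rho^4\le2\zeta^4+2p^4$. For small $\delta$ this gives
$$
\dot\rho\le-\tfrac12\rho^3+Ce^{-t/4}.
$$
Integration yields $\rho\le Ce^{-T/4}$. Comparison with a large multiple of $t^{-1/2}$ yields $\rho\le Ct^{-1/2}$.

\subsubsection{End of the proof of statement (i)}

The bounds on $\rho$, $y$ and $\mu$ control $\varphi$, $q$, $v$ and $w$. By (\ref{frame}), $\ell$ decreases and $\hat e$ changes by $O(e^{-T/4})$. Thus $|{\bf u}-{\bf u}_\infty|\le Ce^{-T/4}<\delta/2$ for large $T$. Both inequalities in (\ref{boot}) are improved, and by (F2) the solution is global.

The estimates (\ref{unif}) follow from (\ref{three}), (\ref{mu}) and $\rho\le Ct^{-1/2}$. The structure functions $F$ tend to their de Sitter values, and $e_aF\to0$ by (\ref{sys}) and (\ref{grad}). This gives the limit of the curvature.

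Consider a future inextendible causal geodesic with tangent $k^a$ and affine parameter $\lambda$. The slices are compact and spacelike, so $t\to\infty$ along it. For $t\ge T$ the matrix $K$ is positive, and so
$$
\frac{dk^0}{d\lambda}=k^mk^n\nabla_mU_n\le|\alpha|(k^0)^2,\qquad \tfrac12k^0\le\frac{dt}{d\lambda}\le2k^0 .
$$
Since $\sup_x|\alpha|$ is integrable in $t$, the component $k^0$ is bounded. Hence $\lambda\to\infty$, which proves (i).

\subsection{Asymptotic properties of the perturbed solutions}

\subsubsection{Fast and slow world lines}

Put $Z=|p|+e^{-t/8}$. From (\ref{plane}) and $\rho^2\le C/t$ we get, for almost every $t$,
\begin{equation}
\dot Z\le-\tfrac18Z+\frac Ct(|\zeta|+Z),\qquad |\dot\zeta|\le\frac Ct(|\zeta|+Z). \label{cone}
\end{equation}
So there is a time $T_1$, the same for all our solutions and world lines, after which $|\zeta|\le2Z$ implies $\dot Z\le-Z/10$ and $|\dot\zeta|\le Z/20$. After $T_1$ the difference $|\zeta|-Z$ therefore increases whenever it is near zero. The inequality $|\zeta|>Z$, once true, remains true.

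Suppose first that $|\zeta|\le Z$ for all $t\ge T_1$. Then $\rho=O(e^{-t/10})$, and the line is fast.

Otherwise $|\zeta|>Z$ from some time on. Then $\rho\le\sqrt2|\zeta|$, and $\dot\zeta/\zeta=O(1/t)$ by (\ref{cone}). So $|\zeta|$ is bounded below by a power of $t$, and the exponential terms are $O(|\zeta|^5)$. By (\ref{plane}), the ratio $\nu=p/\zeta^3$ obeys
$$
\dot\nu=-3\left(\nu+\tfrac32\right)+o(1)(1+|\nu|).
$$
Hence $\nu\to-\frac32$ and ${\cal R}=O(|\zeta|^5)$. The first equation in (\ref{plane}) becomes $d\zeta^{-2}/dt=3+O(1/t)$, so that
$$
\zeta^{-2}=3t+O(\ln t),\qquad H=1+\tfrac12\zeta^2+O(\zeta^4)=1+\frac1{6t}+O\left(\frac{\ln t}{t^2}\right).
$$
The last remainder is integrable, and (\ref{slow1}) follows. Next, (\ref{lag}) and (\ref{mu}) give $z-\eta\sim9\zeta^3/(2m_{\rm A}^2)$. Therefore
$$
\tfrac12\beta^2q_0^2\sim\tfrac98\zeta^6,\qquad \beta^2{\cal V}\sim\frac{81}{8m_{\rm A}^2}\zeta^6,
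$$
while $q_i$ is exponentially small. Restoring $H_\infty$, we obtain (\ref{slow2}). This proves (ii).

\subsubsection{Which of the two regimes occurs?}

For Friedmann solutions (\ref{three}) is exact. Together with (\ref{lag}) it defines a smooth autonomous system in the plane $(z,p)$ near the origin. By (\ref{key}) its linear part has the eigenvalues $0$ and $-3$. By the strong stable manifold theorem, the exponentially decaying solutions fill a single curve through the origin. The two solutions (\ref{exact}) decay exponentially and, with the origin, fill the curve $p=-3\sinh z$. Every other Friedmann solution near the origin is therefore slow.

Assume that $z>0$ in (\ref{exact}); the other sign is treated in the same way. Increase $p(T)$ by an arbitrarily small amount, keeping $z(T)$ fixed. The resulting Friedmann solution is close to (\ref{exact}) on $[t_0,T]$, and it is slow. It cannot cross the curve $p=-3\sinh z$. Nor can it reach the half-line $z=0$, $p>0$ from the side $z>0$. Thus $z>0$ and $\eta>0$ for all $t\ge t_0$, and $\zeta>Z$ at some time $t_1\ge T_1$.

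By (F2), all data sufficiently close to the data of this solution satisfy $\eta>0$ on $[t_0,t_1]\times\mathbb T^3$ and $\zeta>Z$ on $\{t_1\}\times\mathbb T^3$. Then $\zeta>Z$ for all later times, so every world line is slow. Moreover $z=\zeta-p/3>0$, and hence $\eta>0$ by (\ref{lag}). The construction given after the theorem supplies inhomogeneous data in this open set. This proves (iii).

\subsubsection{Remark concerning other potentials and guiding scalars}

The proof uses the potential only through (\ref{pot}). It therefore covers the first minimum of the periodic potential of \cite{BS2}, as long as $\Phi_*\ne0$ along (\ref{exact}). That paper uses the expansion as the guiding scalar, which amounts to replacing $\Omega^2$ by $3H^2$. Then $\mu$ drops out of the coefficients of $\sigma$, $\alpha$ and $\varpi$ in (\ref{DG}) and (\ref{const}), and no other step changes.

\section{Discussion}

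In general relativity with a positive cosmological constant, a scalar field relaxes exponentially to a nondegenerate minimum of its potential \cite{Ri,Re}. Here $m_{\rm A}>0$, and yet the key equation (\ref{key}) has no linear restoring term. The reason is the branch point of the guiding function. A displacement of the minimum requires only a second-order change of the Hubble function, so the minimum follows the axion, and the remaining force is cubic.

The linear analysis of \cite{BS} cannot detect this effect. It treats $\Phi_*$ as a given function of time, and so omits the shift $(d\Phi_*/dH)\,\delta H$. Moreover, any linearization about (\ref{exact}) fails once the perturbation becomes comparable with the exponentially small quantity $\Phi_*-\Phi_\infty$.

The theorem concerns small perturbations with periodic boundary conditions, and the index $s$ is not optimized. We have not proved that slow data are dense among all inhomogeneous data, and we have not treated the case $\Lambda=0$. Within these limits our conclusions are the following.

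\vspace{1mm}\noindent
1. The regulation of the axion by the aether is stable in the full nonlinear theory. Under the conditions (\ref{hyp}), every small perturbation leads to a future complete, asymptotically de Sitter Universe, in which $\phi-\Phi_*=O(t^{-3/2})$ uniformly in space.

\vspace{1mm}\noindent
2. The conditions (\ref{hyp}) express the positivity of the energy (\ref{Q}) of short waves. If one of the squared velocities (\ref{speeds}) is negative, the equations with frozen coefficients have modes that grow at a rate proportional to the wave number. For luminal gravitational waves, $C_{13}=0$, the conditions reduce to $C_1>0$, $0<C_{14}<2$ and $\Gamma m^2>9(1-\Gamma)(H^2-H_\infty^2)$.

\vspace{1mm}\noindent
3. The guided axion stabilizes the spin-zero aether mode. For $C_{13}=0$ and $0<\Gamma<1$, the case in which \cite{BS} interprets the aether as dark energy, the aether alone has $S_{(0)}^2<0$. With the axion, $S_{(0)}^2\to(2-C_{14})/(3C_{14})>0$, and the theorem applies at late times.

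\vspace{1mm}\noindent
4. The stiff equation of state and the exponential relaxation are unstable. Arbitrarily small perturbations change the decay of the axion energy density from $e^{-6H_\infty t}$ to $t^{-3}$, and its equation of state from $1$ to $(m_{\rm A}^2-9H_\infty^2)/(m_{\rm A}^2+9H_\infty^2)$. They also multiply the scale factor by $t^{1/6}$, with an exponent that depends on none of the parameters of the model.

\end{document}
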